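\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[The canonical volume of 3-folds with $\chi\leq 0$]{A short proof of the volume bound for 3-folds of general type with $\chi\leq 0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of J.~A.~Chen and M.~Chen that a
3-fold of general type with $\chi(\OO)\leq 0$ has canonical volume at
least $\frac1{30}$, including their description of the case of equality.
\end{abstract}
\maketitle

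\section{\bf Introduction}

Consider a smooth complex projective 3-fold $V$ of general type and a
minimal model $X$ of $V$. Thus $X$ is projective and birational to $V$,
its singularities are $\bQ$-factorial and terminal, and $K_X$ is nef and
big. The singularities of $X$ are isolated and rational (see \cite{KM}).
The plurigenera $P_m$, the geometric genus $p_g=P_1$, the irregularity
$q=h^1(\OO)$ and $\chi=\chi(\OO)$ are the same for $V$ and $X$. The
{\it canonical volume} is the positive rational number
$\Vol(V)=K^3:=K_X^3$.

The following lower bounds for it are known.
\begin{itemize}
\item M.~Chen \cite{Chen} obtained $K^3\geq\frac13$ when $p_g\geq2$.
\item J.~A.~Chen and M.~Chen \cite{CC} obtained $K^3\geq\frac1{30}$ when
$\chi\leq0$, and $K^3\geq\frac1{22}$ when $q>0$. Z.~Jiang \cite{Jiang}
raised the second bound to $\frac38$.
\item Recent preprints of Bie, Du and Yu give $K^3\geq\frac1{420}$ in
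general \cite{BDY1} and $K^3\geq\frac1{30}$ when $p_g>0$ \cite{BDY2}. The
latter relies on \cite{CC} for the case $\chi\leq0$.
\end{itemize}

The purpose of this note is to simplify the proof of the main theorem
of \cite{CC}:

\begin{thm}[Chen--Chen]\label{main}
For a smooth projective 3-fold $V$ of general type with
$\chi(\OO_V)\leq0$, the following hold.
\begin{itemize}
\item[(i)] $\Vol(V)\geq\frac1{30}$.
\item[(ii)] If equality holds, then $p_g=1$, $q=0$, $\chi(\OO_V)=0$ and
$$(P_2,P_3,P_4,P_5)=(1,2,3,4),$$
and Reid's basket of every minimal model of $V$ is
$$\{\tfrac12(1,-1,1),\ \tfrac13(1,-1,1),\ \tfrac15(1,-1,1)\}.$$
\end{itemize}
\end{thm}

Equality does occur.

\begin{exmp}(Iano-Fletcher; see \cite[p.~151]{CR})
A general hypersurface $X_{28}\subset\bP(1,3,4,5,14)$ is terminal, with
canonical sheaf $\OO(1)$. It has $p_g=1$, $\chi=0$ and
$K^3=\frac{28}{3\cdot4\cdot5\cdot14}=\frac1{30}$.
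\end{exmp}

All the geometry in our proof goes into one inequality.

\begin{thm}\label{noether}
If $V$ is a smooth projective 3-fold of general type and $m$ is a
positive integer with $P_m\geq3$, then
$$\Vol(V)\geq\frac{P_m}{m(m+1)^2}.$$
\end{thm}

Once a minimal model is chosen, Theorem \ref{noether} needs only
Bertini's theorems, adjunction and the Hodge index theorem. With $m=4$
it reduces Theorem \ref{main}(i) to a short calculation with Reid's
plurigenus formula. With $m=2$, on an \'etale triple cover, it gives
$q=0$ in (ii). This removes three ingredients of the proof in \cite{CC}:
the iterated estimates on curves, which rest on vanishing theorems and on
pluricanonical systems of surfaces; the study of the Albanese map and of
vector bundles on elliptic curves; and the theorem of \cite{Chen}.
Vanishing enters only through Reid's formula, and no extension or
semipositivity theorem is used.

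The numerical cases of Theorem \ref{noether} that we need are known; the
contribution here is their elementary proof and the shorter route to
Theorem \ref{main}. By \cite[Corollary 3.3]{CC3}, $P_4\geq4$ implies
$K^3\geq\frac7{160}$. The closest result is \cite[Theorem 15.1]{BDY1},
which gives $m(m+1)^2K^3\geq3$ for $P_m\geq3$ and $m(m+1)^2K^3\geq5$ for
$P_m\geq4$, also by way of a general moving surface. Lemma \ref{compare}
below is known too. It follows from \cite[Corollary 2.3]{CCJ}, which is
proved there with Kawamata's extension theorem; see also
\cite[Proposition 5.6]{BDY1}. An argument close to Lemma \ref{surface}
occurs, for $P_4=3$, in the proof of \cite[Proposition 3.2]{BDY2}. The
use of \'etale covers is a classical device for irregular varieties; see
for instance \cite{Pardini}. Finally, the division into large and small
plurigenera and the basket calculation come from \cite{CC}. None of these
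results is assumed below.

Section 2 proves Theorem \ref{noether}, and Section 3 applies it to
irregular 3-folds. Section 4 determines the baskets with $\chi\leq0$ and
$P_4<4$ and concludes the proof of Theorem \ref{main}. We write $\sim$
for linear equivalence.

\section{\bf Bounding $K^3$ via $P_m$}

In this section $X$ is a minimal model of $V$, and $m$ is a positive
integer with $P_m\geq3$.

\begin{setup}\label{setup}{\bf Set up.}
Choose a resolution $\pi:X'\to X$ such that the movable part $|M|$ of
$|mK_{X'}|$ is base point free, and let $\varphi:X'\to\bP^{P_m-1}$ be the
morphism it defines. A general member of $|M|$ is a disjoint union
$S_1+\dots+S_a$ of smooth irreducible surfaces. By Bertini's theorem
there are two possibilities.
\begin{itemize}
\item[(I)] $\varphi(X')$ is a curve. The $S_i$ are then fibers of the
Stein factorization of $\varphi$, so they are numerically equivalent, and
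$a\geq\deg\varphi(X')\geq P_m-1$.
\item[(II)] $\dim\varphi(X')\geq2$. Then $a=1$.
\end{itemize}
Put $T_i:=\pi(S_i)$ and
$$S:=S_1,\quad T:=T_1,\quad \nu:=\pi|_S,\quad L:=\nu^*K_X,\quad G:=M|_S.$$
As $|M|$ is free, we may assume that the $S_i$ differ from any finitely
many prime divisors given in advance. In particular $\nu:S\to T$ is
birational, and
\begin{equation}\label{decomp}
mK_X\sim T_1+\dots+T_a+Z,
\end{equation}
where $Z$ is effective and does not contain $T$. Each of $\pi^*K_X$ and
$K_{X'}$ is $\bQ$-linearly equivalent to an ample plus an effective
$\bQ$-divisor, so for the same reason both stay big on $S$. Hence $L$ is
nef and big, and
\begin{equation}\label{big}
K_S-G\sim K_{X'}|_S\quad\text{is big.}
\end{equation}
Since $|G|$ is free, $S$ is of general type. Let $\sigma:S\to S_0$ be the
contraction to its minimal model and put $A:=\sigma^*K_{S_0}$. Then $A$
is nef and big, $K_S-A$ is effective, and $A\cdot K_S=A^2$ is a positive
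integer.
\end{setup}

We start with a numerical form of the classical subadjunction formula.

\begin{lem}\label{adj}
$K_S\cdot L\leq (K_X+T)\cdot T\cdot K_X$.
\end{lem}

\begin{proof}
Let $H$ be a general member of a very ample linear system on $X$. It
misses the finitely many singular points of $X$ and is a smooth surface.
By Bertini's theorem $T\cap H$ is an integral curve on $H$, and $\nu^*H$
is a smooth irreducible curve on $S$ which maps birationally onto it. The
genus of $\nu^*H$ is therefore at most the arithmetic genus of $T\cap H$.
By adjunction on $S$ and on $H$, this reads
$$(K_S+\nu^*H)\cdot\nu^*H\leq(K_X+H+T)\cdot T\cdot H.$$
Cancelling $(\nu^*H)^2=H^2\cdot T$, we obtain
$$K_S\cdot\nu^*H\leq(K_X+T)\cdot T\cdot H.$$
Both sides are linear in $H$, so this holds for all ample
$\bQ$-divisors. The nef divisor $K_X$ is a limit of such divisors.
\end{proof}

\begin{lem}\label{compare}
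$\displaystyle K^3\geq\frac am\Big(1+\frac ma\Big)^{-2}A^2$.
\end{lem}

\begin{proof}
For any divisor $D$ on $X$, the number
$K_X\cdot D\cdot T_i=\pi^*K_X\cdot\pi^*D\cdot S_i$ is independent of $i$.
Because $K_X$ is nef and $Z$ does not contain $T$, we have
$K_X^2\cdot Z\geq0$ and $K_X\cdot T\cdot Z=L\cdot\nu^*Z\geq0$. Intersect
\eqref{decomp} first with $K_X^2$ and then with $K_X\cdot T$. As
$L^2=K_X^2\cdot T$, we find
\begin{equation}\label{two}
mK^3\geq aL^2,\qquad mL^2\geq aK_X\cdot T^2.
\end{equation}
Lemma \ref{adj} and the second inequality give
$$0\leq A\cdot L\leq K_S\cdot L\leq L^2+K_X\cdot T^2
\leq\Big(1+\frac ma\Big)L^2.$$
Now $A^2L^2\leq(A\cdot L)^2$ by the Hodge index theorem, and $L^2>0$. So
$A^2\leq(1+\frac ma)^2L^2$, and the first inequality of \eqref{two}
finishes the proof.
\end{proof}

\begin{lem}\label{surface}
In case {\rm(II)} one has $A^2\geq P_m$.
\end{lem}

\begin{proof}
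Here $S\sim M$, so restriction to $S$ gives $h^0(S,G)\geq P_m-1\geq2$. A
general member of the free system $|G|$ is thus a disjoint union
$C_1+\dots+C_k$ of smooth irreducible curves, with $k\geq1$. Each $C_i$
is nef, since $C_i^2=G\cdot C_i\geq0$.

On a surface, a big divisor has positive intersection with every nef
divisor that is not numerically trivial. Hence $d_i:=A\cdot C_i>0$, and
$A\cdot(K_S-G)>0$ by \eqref{big}. Therefore
\begin{equation}\label{sum}
d_1+\dots+d_k=A\cdot G\leq A^2-1.
\end{equation}
The image $\Gamma_i:=\sigma(C_i)$ is a curve with
$K_{S_0}\cdot\Gamma_i=d_i$. The Hodge index theorem and \eqref{sum} give
$\Gamma_i^2\leq d_i^2/A^2<d_i$, while $\Gamma_i^2+d_i$ is even by
adjunction. It follows that
$$0\leq\deg(G|_{C_i})=C_i^2\leq\Gamma_i^2\leq d_i-2,$$
and so $h^0(C_i,G|_{C_i})\leq d_i-1$. Restricting to $C_1+\dots+C_k$ and
using \eqref{sum} once more, we get
$$P_m-1\leq h^0(S,G)\leq1+\sum_{i=1}^k(d_i-1)\leq A^2-1,$$
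as required.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{noether}]
In case (II) we have $a=1$, and the theorem follows from Lemmas
\ref{compare} and \ref{surface}. In case (I) we have $a\geq P_m-1\geq2$.
Then $1+\frac ma\leq\frac34(m+1)$ and $\frac{16}9a\geq a+1\geq P_m$. Since
$A^2\geq1$, Lemma \ref{compare} yields
$$K^3\geq\frac{16}{9}\cdot\frac{a}{m(m+1)^2}\geq\frac{P_m}{m(m+1)^2}$$
in this case too.
\end{proof}

\section{\bf Irregular 3-folds}

The following weak bound is enough for the case of equality in Theorem
\ref{main}.

\begin{thm}\label{irregular}
If $V$ is a smooth projective 3-fold of general type with $q>0$, then
$\Vol(V)\geq\frac1{18}P_2$.
\end{thm}

We first recall the formula used here and in Section 4.

\begin{setup}\label{RR}{\bf Reid's plurigenus formula}
(\cite[(10.2), (10.3)]{Reid}).
Let $X$ be a projective 3-fold with terminal singularities, not
necessarily $\bQ$-factorial, such that $K_X$ is nef and big. The analytic
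germ of each singular point determines a finite collection of virtual
quotient singularities $\frac1r(1,-1,b)$. We denote these by $(b,r)$ and
normalize them so that $0<b\leq\frac r2$ and $\gcd(b,r)=1$. The union of
these collections, with multiplicities, is the {\it basket} $B$ of $X$.
For every $m\geq2$,
\begin{equation}\label{reid}
P_m=\frac{m(m-1)(2m-1)}{12}K_X^3-(2m-1)\chi(\OO_X)+\sum_{j=1}^{m-1}c_j,
\end{equation}
where
$$c_j:=\sum_{(b,r)\in B}\frac{\overline{jb}\,(r-\overline{jb})}{2r}\geq0$$
and $\overline{jb}$ is the least non-negative residue of $jb$ modulo $r$.
\end{setup}

\begin{proof}[\bf Proof of Theorem \ref{irregular}]
We may assume $P_2\geq1$. Let $X$ be a minimal model of $V$. As $X$ is
normal and projective, $\Pic^0(X)$ is an abelian variety of dimension
$h^1(\OO_X)=q>0$ (see \cite[\S9.5]{Kleiman}). An element
$\eta\in\Pic^0(X)$ of order $3$ defines a connected \'etale triple cover
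$\rho:Y\to X$ with $\rho_*\OO_Y=\OO_X\oplus\eta\oplus\eta^2$.

The 3-fold $Y$ is terminal, and $K_Y=\rho^*K_X$ is nef and big with
$K_Y^3=3K_X^3$. The Euler characteristic is constant on $\Pic^0(X)$, so
$\chi(\OO_Y)=3\chi(\OO_X)$. The basket of $Y$ consists of three copies of
that of $X$, because $\rho$ is a local analytic isomorphism. Thus
\eqref{reid} gives $P_2(Y)=3P_2(X)\geq3$. Theorem \ref{noether}, applied
with $m=2$ to a resolution of $Y$, now gives
$3K_X^3\geq\frac3{18}P_2(X)$.
\end{proof}

\section{\bf The case $P_4<4$}

In \ref{numerical}--\ref{three} we assume that $X$ is a minimal 3-fold of
general type with $\chi\leq0$ and $P_4\leq3$. The calculation is adapted
from \cite[Section 4]{CC}. It needs no hypothesis on $p_g$ or $q$.

\begin{setup}\label{numerical}{\bf Numerical constraints.}
Formula \eqref{reid} says that
\begin{equation}\label{diff}
\begin{aligned}
P_2&=\tfrac12K^3-3\chi+c_1,\\
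P_{j+1}-P_j&=\tfrac{j^2}2K^3-2\chi+c_j\qquad(j\geq2).
\end{aligned}
\end{equation}
Hence $0\leq-3\chi<P_2<P_3<P_4\leq3$, which forces
$$\chi=0,\qquad P_2=1,\qquad P_3=2,\qquad P_4=3.$$
As $2b\leq r$, we have $c_1=\sum_B(\frac b2-\frac{b^2}{2r})$ and
$c_2=\sum_B(b-\frac{2b^2}r)$. Put $u:=K^3-\sum_B\frac{b^2}r$. The
equations $P_2=1$ and $P_3-P_2=1$ become $u+\sum_Bb=2$ and
$2u+\sum_Bb=1$. Therefore
\begin{equation}\label{basket}
\sum_Bb=3,\qquad K^3=\sum_B\frac{b^2}r-1>0.
\end{equation}
In particular $B$ has one, two or three points.
\end{setup}

\begin{setup}{\bf One point.}
Here $B=\{(3,r)\}$ and $K^3=\frac9r-1>0$. So $r\leq8$ and
$K^3\geq\frac18$.
\end{setup}

\begin{setup}{\bf Two points.}
Here $B=\{(2,r),(1,s)\}$ with $r\geq5$ odd and $s\geq2$, and
$K^3=\frac4r+\frac1s-1>0$. Thus $\frac4r>\frac12$, and $r$ is $5$ or $7$.
If $r=5$, then $K^3=\frac1s-\frac15$, so $s\leq4$ and
$K^3\geq\frac1{20}$. If $r=7$, then $K^3=\frac1s-\frac37$, so $s=2$ and
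$K^3=\frac1{14}$.
\end{setup}

\begin{setup}\label{three}{\bf Three points.}
Here $B=\{(1,r_1),(1,r_2),(1,r_3)\}$ with $2\leq r_1\leq r_2\leq r_3$,
and $K^3=\frac1{r_1}+\frac1{r_2}+\frac1{r_3}-1>0$. So $(r_1,r_2,r_3)$ is
one of the Platonic triples
$$(2,2,r),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5),$$
with $K^3=\frac1r,\frac16,\frac1{12},\frac1{30}$ respectively. The triple
$(2,2,r)$ contradicts $P_4-P_3=1$. Indeed, \eqref{diff} gives
$P_4-P_3=\frac94+\frac34=3$ if $r=2$, and
$$P_4-P_3=\frac9{2r}+\frac14+\frac14+\frac{3(r-3)}{2r}=2$$
if $r\geq3$. For the triple $(2,3,5)$, the same formula gives
$$P_5-P_4=\frac8{30}+0+\frac13+\frac25=1.$$
\end{setup}

Together, the three cases prove the following.

\begin{cor}\label{class}
A minimal 3-fold of general type with $\chi\leq0$ and $P_4\leq3$ has
$\chi=0$ and $(P_2,P_3,P_4)=(1,2,3)$. Moreover, either
$K^3\geq\frac1{20}$, or
$$K^3=\tfrac1{30},\qquad P_5=4,\qquad B=\{(1,2),(1,3),(1,5)\}.$$
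\end{cor}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $X$ be any minimal model of $V$. If $P_4\geq4$, then Theorem
\ref{noether} gives $K^3\geq\frac4{4\cdot5^2}=\frac1{25}$. If $P_4\leq3$,
then Corollary \ref{class} gives $K^3\geq\frac1{30}$. This proves (i).

Suppose that $K^3=\frac1{30}$. Then $P_4\leq3$, and Corollary \ref{class}
shows that $\chi$, $P_2,\dots,P_5$ and the basket of $X$ are as stated in
(ii). Since $P_2=1$ and $K^3<\frac1{18}$, Theorem \ref{irregular} gives
$q=0$. Now $0=\chi=1+h^2(\OO_V)-p_g$ shows that $p_g\geq1$.
Multiplication by a nonzero canonical form then gives $p_g\leq P_2=1$,
so $p_g=1$.
\end{proof}

\end{document}
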